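\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pr}[thm]{Proposition}
\newtheorem{defns}[thm]{Definitions}
\newtheorem{question}{Question}
\def\Cox{\hfill $\Box$}
\def\pf{\noindent Proof: }
\def\E{{\bf E}}
\def\P{{\bf P}}
\def\T{{\bf T}}
\def\M{{\bf M}}
\def\LL{{\cal L}}
\def\NN{{\cal N}}
\def\PP{{\cal P}}
\def\ee{\epsilon}
\def\cc{{\rm c}}
\def\sz{\operatorname{sz}}

\begin{document}

\begin{center}
{\large\bf A CONVERGENT SERIES FOR THE SECOND CRITICAL VALUE\\
OF THE CONTACT PROCESS ON TREES}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf ABSTRACT:}
On the tree in which every vertex has $n+1$ neighbors, the contact process survives locally above a critical value $\lambda_2(n)$. Pemantle placed this value between two constant multiples of $n^{-1/2}$, and Fernley recently found the limit of $\sqrt n\,\lambda_2(n)$. We prove that for all large $n$ the critical value is exactly the sum of a convergent power series in $n^{-1/2}$. We also give a formula for the second coefficient and show that it is positive.

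\section{Introduction}

This paper concerns the location of the second phase transition of the contact process on a homogeneous tree. Let $\T$ be the tree in which every vertex has $n+1$ neighbors, where $n\ge2$, and fix a root $\rho$. An infected vertex recovers at rate $1$ and infects each neighbor at rate $\lambda$. We use the graphical representation, with Poisson recovery marks of rate $1$ at each vertex and Poisson arrows of rate $\lambda$ along each oriented edge; see [Li2]. Let $\xi(t)$ be the infected set at time $t$ when $\xi(0)=\{\rho\}$.

\begin{defns}
\begin{eqnarray*}
\lambda_1&=&\inf\{\lambda:\P(\xi(t)\ne\emptyset\mbox{ for all }t)>0\},\\
\lambda_2&=&\inf\{\lambda:\P(\rho\in\xi(t)\mbox{ for arbitrarily large }t)>0\}.
\end{eqnarray*}
\end{defns}

Pemantle [Pe] considered several definitions of the second critical value; they agree on $\T$ by Zhang's complete convergence theorem [Zh]. The main theorem of [Pe] shows that $\lambda_1<\lambda_2$ for $n\ge3$. The case $n=2$ is due to Liggett [Li1], and Stacey [St] gave a proof for all $n\ge 2$. Pemantle's bounds put the limit points of $\sqrt n\,\lambda_2(n)$ in $[2-\sqrt2,\,e]$. Liggett [Li2] lowered the upper end to $1$ and asked for the limit. Fernley [Fe] has now proved that
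\[
\lambda_2(n)=(c_1+o(1))\,n^{-1/2},
\]
where $c_1$ is defined by a self-consistent long-range percolation model on the time axis. He shows that $2-\sqrt2<c_1<2/3$, and his simulations suggest $c_1\approx0.606$.

The result of this paper is the exact formula
\[
\lambda_2(n)=c_1n^{-1/2}+c_2n^{-1}+c_3n^{-3/2}+\cdots\qquad(n\ge n_0).
\]
The series converges, so there is no remainder, not even an exponentially small one. Since $c_2>0$, the error in Fernley's approximation has exact order $1/n$, and $\sqrt n\,\lambda_2(n)$ is eventually strictly decreasing. The proof uses compactness and gives no numerical value of $n_0$. In particular it does not settle the following.

\begin{question}
Does the series converge to $\lambda_2(n)$ for every $n\ge2$?
\end{question}

There are two obstacles to such an expansion. The constant $c_1$ is not small, so one must perturb around Fernley's model rather than around a process without infections. Also, at $\lambda_2$ the probability that the root is infected does not decay exponentially, and the equation determining it has a singular linearization.

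Here is a summary. Section~\ref{homog} states the theorem and writes the process as a fixed point equation in which $n$ can be complex. Section~\ref{limit} shows that the limiting model has a square root singularity at its critical point. Section~\ref{diag} expands the fixed point equation in diagrams. Section~\ref{cuts} separates out the part of the expansion responsible for the singularity. Section~\ref{proof} divides by the singular factor and applies the implicit function theorem.

The limiting model and Lemma~\ref{fixed} are Fernley's. Lemma~\ref{cumulant} is the cumulant bound of F\'eray, M\'eliot and Nikeghbali [FMN, Chapter 9], which we obtain from Penrose's tree inequality [Pn]. Deducing analyticity from exponential moments of clusters goes back to Kesten [Ke], and cutting diagrams at single lines is in the spirit of the lace expansion [BS]. The only substantial fact about the contact process that we quote is Lalley's theorem [La]:
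\begin{equation}\label{lalley}
\mbox{if $\lambda<\lambda_2$, then $\P(\rho\in\xi(t))$ decays exponentially in $t$.}
\end{equation}

\section{Homogeneous trees}\label{homog}

\begin{thm}\label{main}
There are an integer $n_0$ and a real power series $\sum_{j\ge1}c_jx^j$ with positive radius of convergence such that
\[
\lambda_2(n)=\sum_{j\ge1}c_j\,n^{-j/2}\qquad\mbox{for every }n\ge n_0 .
\]
Moreover $c_2>0$.
\end{thm}

Some notation is needed for the more precise version. An {\em environment} on the time axis consists of a rate $1$ Poisson process of recovery marks and an independent set of {\em jumps} $(s,t)$ with $s<t$. Write $s\to t$ if $t$ can be reached from $s$ by moving forward along the axis and along jumps without passing through a recovery mark. A path may end at a recovery mark. The environment has {\em kernel} $K$ if its jumps are Poisson with intensity $K(t-s)\,ds\,dt$, and then we put $G[K](t)=\P(0\to t)$.

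By Lemma~\ref{fixed} there is a unique $c_1>0$ for which the solution of $g=G[c_1^2g]$ satisfies $c_1\int_0^\infty g=1$. Put $\kappa_*=c_1^2$ and, from now on, $K=\kappa_*g$. With probabilities referring to the kernel $K$, define
\begin{equation}\label{Jdef}
Jf(t)=\kappa_*\iint f(\ell)\,\P(0\to s,\ s+\ell\to t,\ 0\not\to t)\,ds\,d\ell,
\qquad \LL(f)=\lim_{j\to\infty}\int_0^\infty J^jf .
\end{equation}
The limit exists for $f\in L^1$ by Lemma~\ref{linear}. A {\em fork} is an unordered pair of jumps with a common start or a common end. Give forks Lebesgue measure in their three times. Let $p(\varphi)$ be the probability that $s\to s'$ holds for both jumps $(s,s')$ of the fork $\varphi$, and put
\[
B(t)=\int p(\varphi)\,\P\big(0\not\to t,\mbox{ but adding either jump of $\varphi$ gives }0\to t\big)\,d\varphi .
\]

\begin{thm}\label{curve}
There is a function $\kappa(\lambda)$, analytic near $0$ and real for real $\lambda$, such that:
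\begin{itemize}
\item[(i)] $\kappa(0)=c_1^2$ and $\kappa'(0)=c_1^4\,\LL(B)/\LL(g)>0$;
\item[(ii)] if $\lambda>0$ is small enough and $n\lambda^2=\kappa(\lambda)$ for an integer $n\ge2$, then $\lambda=\lambda_2(n)$.
\end{itemize}
\end{thm}

Theorem~\ref{main} follows by solving $\lambda=x\sqrt{\kappa(\lambda)}$ for $\lambda$ as an analytic function of $x$ and putting $x=n^{-1/2}$. This gives $c_2=\kappa'(0)/2$. The rest of the paper proves Theorem~\ref{curve}.

Functions of time are defined on $[0,\infty)$. {\em Products and powers of such functions denote convolution}, and $1$ is the unit mass at zero. Pointwise products are written with their arguments, or with an indicator $I_E$. We write $\hat f(z)$ for the Laplace transform and $\partial f(t)=tf(t)$, so that $\partial$ obeys the product rule.

We begin with the recursion. Fix a bounded interval $\Lambda$. The finite complex measures on finite sets of jumps in $\Lambda$ form a commutative Banach algebra under the total variation norm, the product being the image of the product measure under union. The unit $1$ is the point mass at the empty set, and $\delta_e$ is the point mass at $\{e\}$. {\em Restriction} to a subinterval, which discards the jumps not contained in it, is a homomorphism of norm one. Put
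\[
\langle f\rangle=\iint_{s<t}f(t-s)\,(\delta_{(s,t)}-1)\,ds\,dt .
\]
The Poisson jumps with kernel $f\ge0$ have law $\exp\langle f\rangle$.

A {\em terminal} is a time labelled as an {\em entry} or an {\em exit}. Integrals over terminals include a sum over the label. For a finite set $S$ of terminals, let $R(S)$ be the set of pairs $(s,t)$ with $s$ an entry, $t$ an exit and $s\to t$, regarded as a set of jumps. Let $\mu_\pi(S)$ be the law of $R(S)$ when the jumps of the environment have law $\pi$. Let $\NN\pi$ be the law of $R(S)$ when, in addition, entries and exits form independent Poisson processes of rate $\lambda$. Both definitions extend linearly to complex $\pi$.

\begin{lem}\label{recursion}
The equation $\pi=(\NN\pi)^n$ has exactly one solution of total mass one. Under this solution, the probability of $s\to t$ equals the probability that the root of the rooted $n$-ary tree, initially the only infected vertex, is infected at time $t-s$.
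\end{lem}

\pf Record a jump $(s,t)$ at a vertex whenever there are an arrow to a child at time $s$, an arrow back from that child at time $t$, and an infection path between them in the child's subtree. Infection paths from the vertex to itself within its subtree correspond to paths in the resulting environment. If its jumps have law $\pi$, then the $n$ children contribute independent sets with law $\NN\pi$. This gives a solution with the stated property.

Let $\pi$ and $\pi'$ be two solutions on $\Lambda=[0,t]$, with norms at most $M$. Let $\Delta(s)$ be the norm of the restriction of $\pi-\pi'$ to $[0,s]$. If the last exit before $s$ is at $r$, then $R(S\cap[0,s])$ depends only on the jumps in $[0,r]$. If there is no such exit, it is empty. Hence $\Delta(s)\le nM^{n-1}\lambda\int_0^s\Delta(r)\,dr$, and $\Delta=0$. \Cox

\medskip
If $\psi$ maps finite sets to a commutative algebra and $\psi(\emptyset)=1$, its {\em cumulants} $\psi^\cc$ are defined by $\psi(V)=\sum\prod_P\psi^\cc(P)$, where the sum is over partitions of $V$ and $P$ runs over the blocks. For $\pi$ of mass one, $\mu_\pi^\cc$ equals $1$ on single terminals. The exponential formula therefore gives
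\begin{equation}\label{expformula}
\NN\pi=\exp\Big(\sum_{k\ge2}\frac{\lambda^k}{k!}\int_{\Lambda^k}\mu_\pi^\cc(x_1,\dots,x_k)\,dx\Big)
\end{equation}
whenever the series converges absolutely. If $\pi$ gives mass $F(t-s)$ to $s\to t$, the term $k=2$ is $\lambda^2\langle F\rangle$. With $\kappa=n\lambda^2$, the recursion becomes
\begin{equation}\label{treeeq}
\pi=\exp\Big(\langle\kappa F\rangle+\kappa\sum_{k\ge3}\frac{\lambda^{k-2}}{k!}\int_{\Lambda^k}\mu_\pi^\cc\,dx\Big).
\end{equation}
This makes sense for complex $\kappa$ and $\lambda$. At $\lambda=0$ it says $F=G[\kappa F]$.

\section{The limiting process}\label{limit}

We repeatedly use the Mecke formula and the independence of $a\to b$ and $c\to d$ for $b\le c$.

\begin{lem}[Fernley]\label{fixed}
For each $\kappa\ge0$ the equation $g_\kappa=G[\kappa g_\kappa]$ has a unique solution with values in $[0,1]$. There is a unique $\kappa_*\in(0,1]$ with $\kappa_*(\int g_{\kappa_*})^2=1$.
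\end{lem}

\pf Coupling the jumps gives $|G[f_1]-G[f_2]|(t)\le t\int_0^t|f_1-f_2|$. Picard iteration then gives a unique solution, continuous and nondecreasing in $\kappa$. Let $\chi=\int g_\kappa\ge1$. The set of $\kappa$ with $\kappa\chi^2<1$ is an interval containing $0$ and contained in $[0,1)$.

Take $\kappa$ in this interval and $\kappa'>\kappa$. Splitting a path at its first jump from $f_2$ shows that $G[f_1+f_2]\le G[f_1]+G[f_1]f_2G[f_1+f_2]$. So $\Delta(t)=\int_0^t(g_{\kappa'}-g_\kappa)$ satisfies
\[
\Delta\le\chi(\chi+\Delta)\big(\kappa'\Delta+(\kappa'-\kappa)\chi\big).
\]
For small $\delta$ and $\kappa'$ close enough to $\kappa$, this fails at $\Delta=\delta$. By continuity in $t$, $\Delta<\delta$ throughout. Thus the interval is open on the right, and by monotone convergence $\kappa\chi^2=1$ at its right endpoint. Uniqueness follows from monotonicity. \Cox

\medskip
Put $u=c_1g$. This is a probability density, $K=c_1u$, and $u^2=\kappa_*g^2$. Since $g(t+s)\ge e^{-s}g(t)$, we have $\sum_j\sup_{[j,j+1]}g<\infty$. Consequently $u^2$ is directly Riemann integrable. Let $U=\sum_{j\ge0}u^{2j}$ be its renewal measure. The $U$-measure of unit intervals is bounded.

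The {\em cluster} of $x$ is $\{t:x\to t\}$. The {\em size} $\sz({\cal C})$ of a set is the least number of closed unit intervals covering it. The translations of ${\cal C}$ that meet ${\cal C}'$ have measure at most $2\sz({\cal C})\sz({\cal C}')$.

\begin{lem}\label{assemble}
Let $x_1<\dots<x_j$, and let $\omega_0,\dots,\omega_j$ be independent environments with the same integrable kernel. Let ${\cal C}_i$ be the cluster of $x_i$ in $\omega_i$. {\em Assemble} an environment $\omega$ by using, at each time $r$, the recovery marks and outgoing jumps of $\omega_i$, where $i$ is the least index with $r\in{\cal C}_i$, or $i=0$ if there is none. Then $\omega$ has the same law as $\omega_0$, and no path in $\omega$ leaves $\bigcup_i{\cal C}_i$.
\end{lem}

\pf The index used at time $r$ is predictable, so $\omega$ is again Poisson with the same intensity. A jump of $\omega$ starting in the union belongs to some $\omega_i$ and starts in ${\cal C}_i$, so it ends in ${\cal C}_i$. If $r$ is the right endpoint of a component of the union, then every $\omega_i$ with $r\in{\cal C}_i$ has a recovery mark at $r$. Hence so does $\omega$. \Cox

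\begin{lem}\label{expmom}
Let ${\cal C}$ be the cluster of $0$ for the kernel $K$. There is $\theta\in(0,1]$ with $M:=\E e^{3\theta\sz({\cal C})}<\infty$.
\end{lem}

\pf For an integer $L$, let $N$ count the jumps from ${\cal C}\cap[0,L]$ that end after $L$, plus one if $L\in{\cal C}$. Then $N$ has all exponential moments, and
\[
\E N=g(L)+\int_0^Lg(s)\int_{L-s}^\infty K(\ell)\,d\ell\,ds\longrightarrow0 .
\]
Fix $L$ with $\E N<1$, and then $b>1$ with $\E b^N<b$. After time $L$, the set ${\cal C}$ is the union of the clusters of $N$ points. By Lemma~\ref{assemble}, $M_j=\E\exp(3\theta\sz({\cal C}\cap[0,jL]))$ satisfies $M_{j+1}\le e^{3\theta L}\,\E M_j^N$. For small $\theta$, induction gives $M_j\le b$ for all $j$. \Cox

\medskip
The operator $J$ in (\ref{Jdef}) is $\kappa_*$ times the derivative of $G$ at $K$, as one sees from $\exp\langle K+f\rangle=\exp\langle K\rangle\,(1+\langle f\rangle+\cdots)$. Put $Cf=u^2f-Jf$, so that
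\[
Cf(t)=\kappa_*\iint f(\ell)\,\P(0\to s,\ s+\ell\to t,\ 0\to t)\,ds\,d\ell .
\]

\begin{lem}\label{linear}
\begin{itemize}
\item[(i)] $\int Cf=\int\gamma(\ell)f(\ell)\,d\ell$, where $0\le\gamma\le1$ and $\gamma\in L^1$.
\item[(ii)] For every $L$, the operator $C$ is compact from $L^1$ to $L^1[0,L]$.
\item[(iii)] If $f$ is locally integrable, then $J^jf\to0$ in $L^1[0,L]$ for every $L$.
\item[(iv)] $\LL$ is a bounded functional on $L^1$, $\LL J=\LL$, and $\LL(f)>0$ whenever $f>0$ almost everywhere.
\end{itemize}
\end{lem}

\pf $(i)$: Here $\gamma(\ell)=\kappa_*\iint\P(0\to s,\,s+\ell\to t,\,0\to t)\,ds\,dt\le1$. Let ${\cal C}^*_t=\{s:s\to t\}$. By $2ab\le a^2+b^2$, translation invariance and time reversal,
\[
\int\gamma\le\int\E\big[\,|{\cal C}|\,|{\cal C}_t^*|\,;\,0\to t\big]\,dt\le\E|{\cal C}|^3<\infty .
\]

$(ii)$: As a function of $t$, the indicator in the formula for $Cf$ starts at zero and decreases only at recovery marks. So $Cf(0)=0$ and $Cf$ has variation at most $L(2L+1)\|f\|_1$ on $[0,L]$. Helly's theorem applies.

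$(iii)$: We have $|J^jf|\le u^{2j}|f|$, and the mass of $u^{2j}$ on $[0,L]$ tends to zero.

$(iv)$: Since $\int Jf=\int f-\int Cf$, for $f\ge0$ the limit exists and
\begin{equation}\label{Lformula}
\LL(f)=\int f-\int\gamma(t)\sum_{j\ge0}J^jf(t)\,dt .
\end{equation}
Thus $\LL(f)=\int H(t)f(t)\,dt$ with $0\le H\le1$, and clearly $\LL J=\LL$. For $f=I_{[L,L+1]}$, the sum $\sum_jJ^jf\le Uf$ vanishes before $L$ and is bounded uniformly in $L$. By $(i)$, $\LL(f)\to1$ as $L\to\infty$. So $H$ is not almost everywhere zero. \Cox

\begin{lem}\label{Dlemma}
The function $D=(1-u^2)\partial K$ is integrable and $\int D>0$. Also $tK(t)\to0$ as $t\to\infty$.
\end{lem}

\pf Along a path from $0$ to $t$, the time spent on the axis and the lengths of the jumps add up to $t$. Taking first moments gives $\partial g\le g^2+g^2\partial K$, that is, $D\le u^2$. Iterating, $\partial K\le Uu^2$, which is bounded.

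On the event $0\to t$, the pivotal jumps have total length at most $t$. There are none if $[0,t]$ contains no recovery mark. The expected total length of the pivotal jumps is $J\partial K(t)/\kappa_*$. Hence $q=\partial K-J\partial K$ satisfies $q(t)\ge\kappa_*te^{-t}$.

Now $D=q-C\partial K$, and $C\partial K$ is integrable by Lemma~\ref{linear}$(i)$. So $0<q\le u^2+C\partial K$ is integrable, and so is $D$. By Lemma~\ref{linear}$(iii)$, $\partial K=\sum_jJ^jq$. Therefore (\ref{Lformula}) gives $\int D=\LL(q)>0$.

If $\partial K$ were integrable, $\int D$ would vanish. So $u$ has infinite mean, and the key renewal theorem gives $Uu^2(t)\to0$. \Cox

\medskip
We need two convolution algebras. Let $A=L^1((1+t)\,dt)$. Let $Y$ be the closure of the compactly supported integrable functions in the norm
\[
\|f\|_Y=\|f\|_1+\|\partial f\|_{L^1+L^\infty}.
\]
It contains $A$ and every integrable $f$ with $tf(t)\to0$. In particular $g\in Y$. Write $A^+$ and $Y^+$ for the algebras with the unit adjoined. The product rule shows that $Y$ is a Banach algebra, and
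\begin{equation}\label{Yfacts}
\|f^j\|_Y\le j\|f\|_1^{j-1}\|f\|_Y,\qquad\int_Et|f(t)|\,dt\le(1+|E|)\|f\|_Y .
\end{equation}
By the first inequality, every character of $Y$ extends to $L^1$. So $f\in Y^+$ is invertible if and only if $\hat f$ has no zero in the closed right half-plane, including $\infty$. Such an $f$ is joined to a nonzero constant by the path of invertible elements $e^{-st}f(t)$, $0\le s\le\infty$. It therefore has a logarithm and a square root.

Let $\eta(t)=e^{-t}$, and define $\sigma=\sqrt{1-\eta}$ by the binomial series. Then $\hat\sigma(z)=\sqrt{z/(1+z)}$ and $(\sigma-1)(t)=O(t^{-3/2})$, so $\sigma\in Y^+$. The map $\Theta f(t)=f(t)-\int_t^\infty f$, which leaves the atom at zero unchanged, is bounded from $A^+$ to $Y^+$. Taking transforms shows that
\begin{equation}\label{divide}
f=\hat f(0)\,\eta+\sigma^2\,\Theta f\qquad(f\in A^+).
\end{equation}

\begin{pr}\label{sqrt}
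There is an invertible $v\in Y^+$ with $1-u^2=\sigma v$.
\end{pr}

\pf Let $f=(1-u^2)^2$. Then $\partial f=-4uD/c_1$ is integrable, so $f\in A^+$. As $\hat f(0)=0$, we have $f=\sigma^2\Theta f$ and
\[
\widehat{\Theta f}(0)=-\int\partial f=\frac4{c_1}\int D>0 .
\]
At every other point of the closed half-plane $|\hat u|<1$, so $\widehat{\Theta f}\neq0$. Thus $\Theta f$ has an invertible square root $v$. The transforms are analytic in the open half-plane, so $1-u^2=\pm\sigma v$, and we choose the sign. \Cox

\section{Diagrams}\label{diag}

Fix $T>0$ and let $K_0=KI_{[0,T]}$. We solve (\ref{treeeq}) with $\kappa F$ replaced by $K_0+h$, where $h$ is small and complex. Jumps with kernel $K_0$ are treated probabilistically, and everything else is expanded.

A {\em blob} at $x$ is the cluster of $x$ for the kernel $K_0$, together with the recovery marks and jumps starting in it. Its convex hull has length at most $T+1$ times its size. Lemma~\ref{expmom} applies to blobs with the same $\theta$ and $M$ for every $T$.

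A {\em diagram} $\Gamma$ on a set $S$ of at least two terminals is a finite structure, defined recursively. Its top {\em layer} is a copy of the time axis carrying {\em objects}. Each object has {\em pieces} in that layer, which are points or blobs. There are three kinds of object.
\begin{itemize}
\item Each terminal of $S$ is an object. An entry has a blob at its time, and an exit has a point.
\item A {\em line} $(s,s+\ell)$ has a point at $s$ and a blob at $s+\ell$.
\item A {\em branch} is a diagram $\Gamma'$ on at least three terminals, with layers of its own. In the present layer it has a point at the time of each entry of $\Gamma'$ and a blob at the time of each exit of $\Gamma'$.
\end{itemize}
Diagrams on $S$ carry a complex measure $d\Gamma$, the product of the following factors: the law of each blob; $h(\ell)\,ds\,d\ell$ for each line; $\kappa\lambda^{k-2}dx_1\cdots dx_k/k!$ for each branch with $k$ terminals; and $1/j!$ for each layer with $j$ nonterminal objects, which are listed in order.

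Each diagram has a {\em coefficient} $m(\Gamma)$, a signed measure on sets of jumps between its terminals. To define it, suppose that each nonterminal object of the top layer has been given a set of jumps, leading from its points to the starting times of its blobs. For a set $V$ of objects, assemble an environment from the blobs of $V$ as in Lemma~\ref{assemble}, and add the jumps given to the objects of $V$. Let $\psi(V)$ be the point mass at $R(S\cap V)$ in this environment. By Lemma~\ref{assemble} it is determined by the blobs and the added jumps, and
\begin{equation}\label{factor}
\psi(V_1\cup V_2)=\psi(V_1)\psi(V_2)\quad\mbox{if no piece of $V_1$ meets a piece of $V_2$.}
\end{equation}
Define $m(\Gamma)$ to be $\psi^\cc(\mbox{all objects of the top layer})$, integrated over the given sets of jumps. The integration is against $\delta_{(s,s+\ell)}-1$ for a line and against $m(\Gamma')$ for a branch. Since $\psi$ has total mass one and there are at least two objects, $m(\Gamma)$ has total mass zero. It does not depend on $h$, $\kappa$ or $\lambda$.

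\begin{lem}\label{cumulant}
Let ${\cal H}$ be the graph on the $N$ objects of a layer in which two objects are adjacent if they have pieces that meet. The cumulant $\psi^\cc$ of all $N$ objects has norm at most $2^{N-1}$ times the number of spanning trees of ${\cal H}$.
\end{lem}

\pf By (\ref{factor}), $\psi(V)$ is the sum, over partitions of $V$ into connected sets, of
\[
\prod_P\psi(P)\prod_{\{P,P'\}}\big(1-I_{\{P\mbox{\scriptsize\ is adjacent to }P'\}}\big).
\]
Expand the second product and group the terms by connected components. This shows that the cumulant is the sum, over partitions into connected sets, of $\prod_P\psi(P)$ times $\sum_E(-1)^{|E|}$, where $E$ runs over the connected spanning subgraphs of the quotient graph. Penrose's inequality [Pn] bounds the absolute value of this alternating sum by the number of spanning trees of the quotient. Every pair consisting of such a partition and such a tree arises by contracting a subset of the edges of a spanning tree of ${\cal H}$. \Cox

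\medskip
The {\em graph} of a diagram has as vertices the pieces in all its layers. It has three kinds of edge. Each line joins its two pieces. An {\em arrow} joins the piece of each terminal of a branch to the corresponding piece in the layer above. A {\em contact} joins any two pieces that lie in the same layer and intersect. Let $\Sigma$ be the total size of all pieces.

A {\em frame} is a choice, in every layer, of contacts that join the objects of the layer in a tree. Together with the lines and arrows, a frame forms a spanning tree of the graph. Up to translation, a framed diagram of a given combinatorial type is described by its {\em frame coordinates}: the shapes of the blobs, the lengths of the lines, and, for each contact of the frame, the offset between the starting times of its two pieces. The change to these coordinates has Jacobian one.

Let $\M_h$ be the positive measure $2^{c+l}|d\Gamma|$ on framed diagrams, where $c$ is the number of contacts in the frame and $l$ is the number of lines. By Lemma~\ref{cumulant}, $\|m(\Gamma)\|\,|d\Gamma|$ is at most $\M_h$ summed over frames.

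\begin{lem}\label{treesum}
There are $\ee,\zeta>0$, independent of $T$, with the following property. Suppose
\begin{equation}\label{range}
\|h\|_1\le5\ee,\qquad|\kappa|\le2,\qquad|\lambda|\le\ee .
\end{equation}
Let $k!\,b_k$ be the integral of $e^{\theta\Sigma}\,d\M_h$ over framed diagrams with $k$ ordered terminals, the first at time $0$. Then $\sum_{k\ge2}\zeta^kb_k\le1$.
\end{lem}

\pf Restrict the depth of the diagrams and use induction on it. Give each top terminal the weight $\zeta$. The factors $1/k!$ and $1/j!$ then combine into a sum over $N=k+j$ labelled objects of any kind, with factor $1/N!$. Fix the shapes of the objects, and let $s_i$ be the total size of the pieces of the $i$th object in the top layer. Sum over the frames of that layer and integrate over the relative positions. By Cayley's formula the result, including the factor $2^{N-1}$, is at most
\[
\sum_{\rm trees}\ \prod_{\{i,i'\}}4s_is_{i'}=4^{N-1}\Big(\prod_is_i\Big)\Big(\sum_is_i\Big)^{N-2}\le N!\,(4/\theta^2)^N\prod_ie^{2\theta s_i}.
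\]
Integrating over the shapes gives $\sum\zeta^kb_k\le\sum_{N\ge2}(4p/\theta^2)^N$, where, by the induction hypothesis,
\[
p\le2\zeta M+2M^2\|h\|_1+|\kappa|\sum_{k\ge3}|\lambda|^{k-2}M^k\zeta^{-k}.
\]
Take $\zeta=\theta^2/(32M)$, and then $\ee$ so small that $p\le\theta^2/8$. The sum is then at most $1/2$. \Cox

\medskip
For a diagram with an entry at $0$ and an exit at $t$, let $a(\Gamma)$ be the mass that $m(\Gamma)$ gives to $\{(0,t)\}$. Define $F(t)=\int a(\Gamma)\,d\Gamma$. Under (\ref{range}), $F$ is integrable.

\begin{pr}\label{solve}
Assume (\ref{range}). For each bounded interval $\Lambda$ there is a measure $\pi$ of mass one such that
\begin{equation}\label{pieq}
\pi=\exp\Big(\langle K_0+h\rangle+\kappa\sum_{k\ge3}\frac{\lambda^{k-2}}{k!}\int_{\Lambda^k}\mu_\pi^\cc\,dx\Big),
\end{equation}
the series converging absolutely. For almost all $s<t$ in $\Lambda$, it gives mass $F(t-s)$ to $s\to t$.
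\end{pr}

\pf Let $\pi_0=\exp\langle K_0+h\rangle$, and let $\pi_{d+1}$ be the right side of (\ref{pieq}) evaluated at $\pi_d$. We claim that for almost every $S$ with $|S|\geq2$, $\mu^\cc_{\pi_d}(S)$ is the integral of $m(\Gamma)$ over the diagrams on $S$ that have branches nested to depth at most $d$ and all lines and terminals in $\Lambda$.

By induction, $\pi_d=\exp\langle K_0\rangle\exp W$, where $W$ is the image on sets of jumps of the measure on lines and branches described above. This measure is finite by Lemma~\ref{treesum}, and has total mass zero. Expanding $\exp W$ and using Lemma~\ref{assemble},
\[
\mu_{\pi_d}(S)=\sum_{j\ge0}\frac1{j!}\int\psi(S\cup\{o_1,\dots,o_j\}),
\]
where the integral is over nonterminal objects $o_i$, their jumps, and all blobs. Write $\psi$ as a sum of products of cumulants. Distinct objects have independent blobs, so the integral factors over the blocks. Lemma~\ref{treesum} justifies rearranging the sum.

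On sets with at most one terminal $\psi=1$, so a block with at most one terminal contributes only if it is a single object. Single nonterminal objects integrate to zero. What remains is a sum over partitions of $S$ of products of diagram integrals, with factor $1$ for single terminals. This is the defining relation for the cumulants of $\mu_{\pi_d}$, and the claim follows.

By Lemma~\ref{treesum} the exponents converge in norm as $d\to\infty$. The limit $\pi$ satisfies (\ref{pieq}), and the claim holds for $\pi$ with no bound on the depth.

Finally, the restriction of $\mu_{\pi_d}(S)$ to a subinterval $\Lambda'$ is $\mu_{\pi_d}(S\cap\Lambda')$. So the restriction of $\mu^\cc_{\pi_d}(S)$ vanishes if $|S|\ge2$ and $S\not\subset\Lambda'$. By induction on $d$, the measures built on different intervals are consistent under restriction. Hence $\mu_\pi^\cc(S)$ does not depend on the interval containing $S$. Let that interval increase to the whole line, and use dominated convergence and translation invariance. \Cox

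\section{Cuts}\label{cuts}

The function $h$ will have infinite first moment. We now show that this affects $F$ only through convolution powers of $h$.

Let $\PP$ be the space of sequences $\phi=(\phi_j)_{j\ge0}$ in $A$, with norm $\sum_j\ee^j\|\phi_j\|_A$. Call a bounded subset of $\PP$ {\em tight} if for every $\delta>0$ there is an $L$ such that the set lies within distance $\delta$ of the sequences with $\phi_j(t)=0$ whenever $j>L$ or $t>L$. Tightness in $L^1$ and $Y$ is defined in the same way, without the index $j$. An operator is tight if the image of the unit ball is tight.

\begin{pr}\label{cutprop}
There is an analytic map $(h,\kappa,\lambda)\mapsto\phi\in\PP$, defined for $h\in Y$ with $\|h\|_1<\ee$, $|\kappa|<2$ and $|\lambda|<\ee$, such that
\[
F=\sum_{j\ge0}\phi_j\,h^j .
\]
At every point, its derivative $\phi'$ with respect to $h$ is a tight operator from $Y$ to $\PP$.
\end{pr}

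\pf Consider diagrams with entry $0$, exit $t$ and $a(\Gamma)\ne0$. They have frames, so their graphs are connected.

{\em Step 1: every line is on a route.} A {\em route} is a walk in the graph from the entry to the exit along which time does not decrease. Here a line is traversed from its start to its end, an arrow at its own time, and a contact at some time common to its two pieces.

Write each cumulant in the definition of $a(\Gamma)$ as a linear combination of products of values of $\psi$. Then $a(\Gamma)$ is a linear combination of indicators of $0\to t$, one for each choice of a partition of the objects in every layer and of a set of lines whose jumps are switched on. The assembled environments do not depend on the switches, and a path from $0$ to $t$ traces a route. If some line is on no route, the terms with that line switched on and off cancel, and $a(\Gamma)=0$.

{\em Step 2: gaps and cuts.} A {\em gap} is a component of the complement in $[0,t]$ of the convex hulls of all pieces. Every route crosses each gap exactly once, along a line. A gap spanned by only one line is a {\em cut}, and that line is a {\em cut line}. A line spans at most one cut, since the pieces between two of its cuts would be disconnected from the rest. Every route uses all the cut lines, so they are nonoverlapping subintervals of $[0,t]$.

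Suppose two lines span the same gap. By Step 1, each is used exactly once by one route and avoided by another, so each lies on a cycle of the graph. Let $t_0$ be $t$ minus the total length of the cuts. Then
\begin{equation}\label{t0}
t_0\le(T+1)\Sigma+\sum_{\mbox{\scriptsize lines on cycles}}\ell .
\end{equation}

{\em Step 3: definition of $\phi$.} Share $a(\Gamma)$ equally among the frames of $\Gamma$ and use frame coordinates. Fix the combinatorial type, the set of cut lines, and all coordinates except the lengths $\ell_1,\dots,\ell_p$ of the cut lines. Changing $\ell_i$ translates everything to the right of the $i$th cut. As long as the cut stays open, no contact and no order relation between pieces changes. Hence $a(\Gamma)$, the frames and the set of cut lines stay the same.

The admissible lengths are therefore $\ell_i>\ell_i^0$, where $\ell_i^0$ is the length at which the $i$th cut closes. Moreover $t=\tau+\sum\ell_i$ and $t_0=\tau+\sum\ell^0_i$, where $\tau\ge0$ does not depend on the $\ell_i$. Integrating over the $\ell_i$ gives the unit mass at $\tau$, convolved with
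\begin{equation}\label{cutproduct}
\prod_{i=1}^p\big(h-hI_{[0,\ell_i^0]}\big).
\end{equation}
Multiply this out. Take the terms with exactly $j$ untruncated factors $h$, remove those factors, and integrate over all the data that were fixed. The result is $\phi_j$.

Each contribution to $\phi_j$ is supported in $[0,t_0]$. The measure $\phi_j$ is absolutely continuous. Indeed, the path from the entry to the exit in the spanning tree contains a contact, and $\tau$ depends on the offset of that contact with coefficient $\pm1$.

{\em Step 4: the bound.} In estimating the norm of $\phi$, each cut line contributes a factor at most $\ee+\|h\|_1<3\ee$. Put $h_L=|h|+3\ee L^{-1}I_{[0,L]}$. For fixed $\ell^0$ we have $\liminf_{L\to\infty}\int_{\ell^0}^\infty h_L\ge3\ee$. By Fatou's lemma,
\begin{equation}\label{fatou}
\|\phi\|_\PP\le\liminf_{L\to\infty}\int_{a\ne0}(1+t_0)\,d\M_{h_L}.
\end{equation}
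Also $3\ee\le\|h_L\|_1\le4\ee$ and $\|h_L\|_Y\le\|h\|_Y+6\ee$.

To use (\ref{t0}), fix a line and all frame coordinates except its length $\ell$. Deleting the line splits the spanning tree in two, and varying $\ell$ translates one part relative to the other. The line lies on a cycle only if the two parts are in contact. This confines $\ell$ to a set of measure at most $2\Sigma^2$. By (\ref{Yfacts}), the integral of $\ell h_L(\ell)$ over that set is at most $(1+2\Sigma^2)\|h_L\|_Y$. There are at most $\Sigma$ lines, so the integral in (\ref{fatou}) is at most
\[
\int\Big(1+(T+1)\Sigma+\Sigma(1+2\Sigma^2)\frac{\|h_L\|_Y}{\|h_L\|_1}\Big)\,d\M_{h_L}.
\]
By Lemma~\ref{treesum} this is at most a constant, depending on $T$, times $1+\|h\|_Y$. Thus $\phi$ is an absolutely convergent, locally bounded sum of homogeneous polynomials in $(h,\kappa,\lambda)$, and is analytic.

{\em Step 5: tightness.} Norm limits of tight operators are tight, $\phi'$ is continuous in $h$, and compactly supported functions are dense in $Y$. So we may assume that $h$ vanishes outside $[0,L_0]$.

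Let $\|f\|_1\le\ee$. The derivative $\phi'f$ is obtained by replacing one occurrence of $h$ by $f$, either on a line that is not a cut line or in a truncated factor of (\ref{cutproduct}). It is bounded as in (\ref{fatou}), with $h_L+|f|$ in place of $h_L$. Only diagrams in which at most one line other than the cut lines is longer than $L_0$ contribute. In such a diagram, every gap that is not a cut is spanned by a line of length at most $L_0$. Hence $t_0\le(T+1+L_0)\Sigma$. Diagrams with $\Sigma\le\Sigma_0$ therefore contribute only for $j\le\Sigma_0$ and $t\le(T+1+L_0)\Sigma_0$. By Lemma~\ref{treesum}, the contribution of the others tends to zero as $\Sigma_0\to\infty$, uniformly in $f$. \Cox

\section{Proof of Theorem~\ref{curve}}\label{proof}

Since $\ee$ does not depend on $T$, we can fix $T$ so that $h_*=K-K_0$ has $\alpha_*:=\int h_*<\ee$. By Lemma~\ref{Dlemma}, $h_*\in Y$. Consider the power series
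\[
Q(w)=\kappa\sum_{j\ge0}\phi_j\,w^j-K_0-w,
\]
whose coefficients depend on $(h,\kappa,\lambda)$. By (\ref{Yfacts}), it and its derivatives in $w$ converge in $Y^+$ for $w\in Y$ with $\|w\|_1<\ee$. We have
\[
Q(h)=\kappa F-K_0-h ,
\]
and the aim is to solve $Q(h)=0$. When $\lambda=0$ there are no branches and $F=G[K_0+h]$. So the {\em base point} $(h_*,\kappa_*,0)$ is a solution.

\begin{lem}\label{identify}
At the base point, $Q'(h_*)=u^2-1$, and $\kappa_*\sum_j(\phi_j'f)h_*^j=-Cf$ for all $f\in Y$.
\end{lem}

\pf Write ${\cal R}f=\kappa_*\sum_j(\phi_j'f)h_*^j$. By Proposition~\ref{cutprop}, ${\cal R}$ is tight from $Y$ to $L^1$. The chain rule gives
\begin{equation}\label{chain}
u^2f-Cf=Jf=(Q'(h_*)+1)f+{\cal R}f .
\end{equation}
Fix a real $\beta$ and let $f_L(t)=L^{-1}e^{i\beta t}I_{[L,2L]}(t)$. Then $\|f_L\|_Y\le3$ and $\hat f_L(i\beta)=1$. By (\ref{chain}), ${\cal R}f_L$ is supported in $[L,\infty)$, so tightness gives $\|{\cal R}f_L\|_1\to0$. Also $\|Cf_L\|_1\le L^{-1}\int\gamma\to0$. Taking transforms in (\ref{chain}) at $i\beta$ and letting $L\to\infty$ proves the first claim. The second then follows from (\ref{chain}). \Cox

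\medskip
We look for solutions of the form
\begin{equation}\label{ansatz}
h=\alpha\eta+\sigma y,\qquad\alpha\in\mathbb C,\ y\in Y .
\end{equation}
The base point has this form. By Proposition~\ref{sqrt}, $K=c_1-c_1\sigma v(1+u)^{-1}$. Applying (\ref{divide}) to $c_1-K_0$ gives $h_*=\alpha_*\eta+\sigma y_*$, where
\[
y_*=\sigma\,\Theta(c_1-K_0)-c_1v(1+u)^{-1}.
\]
This has no atom because $h_*$ has none, and $\hat y_*(0)=-c_1\hat v(0)/2\ne0$.

\begin{lem}\label{ift}
There are functions $\alpha(\lambda)$, $\kappa(\lambda)$ and $y(\lambda)\in Y$, analytic near $0$, real for real $\lambda$, and equal to $\alpha_*$, $\kappa_*$, $y_*$ at $0$, for which (\ref{ansatz}) solves $Q(h)=0$.
\end{lem}

\pf Taylor's formula gives $Q(h)=Q(\alpha\eta)+Q'(\alpha\eta)\sigma y+Q_2\sigma^2y^2$, where
\[
Q_2=\int_0^1(1-s)\,Q''(\alpha\eta+s\sigma y)\,ds .
\]
Both $Q(\alpha\eta)$ and $Q'(\alpha\eta)$ lie in $A^+$, and the first has no atom. Let $q_0$ and $q_1$ be their transforms at zero. By (\ref{divide}),
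\begin{equation}\label{split}
Q(h)=q_0\eta+q_1\eta\sigma y+\sigma^2Z,\qquad Z=\Theta Q(\alpha\eta)+\sigma y\,\Theta Q'(\alpha\eta)+Q_2y^2\in Y .
\end{equation}
The map $\Psi(\alpha,\kappa,y;\lambda)=(q_0,q_1,Z)$ is analytic near the base point, with values in $\mathbb C^2\times Y$. Since $\hat h(0)=\alpha$, the numbers $q_0$ and $q_1$ are also the transforms at zero of $Q(h)$ and $Q'(h)$. At the base point both vanish, the second by Lemma~\ref{identify}. Then (\ref{split}) gives $Z=0$ there too. We show that the derivative of $\Psi$ in $(\alpha,\kappa,y)$ at the base point is invertible.

First vary $y$ by $\dot y$ with the sequence $\phi$ held fixed. By (\ref{split}) and Lemma~\ref{identify},
\[
\sigma^2\dot Z=Q'(h_*)\sigma\dot y=-\sigma^2v\dot y .
\]
So this part of the derivative is $\dot Z=-v\dot y$, which is invertible on $Y$.

The variation also changes $\phi$, by $\phi'(\sigma\dot y)$. Let ${\cal K}\dot y$ be the resulting change in $Z$. We claim that ${\cal K}$ is compact. It is obtained from the tight operator $\phi'$ by multiplying by fixed elements, applying $\Theta$, and summing over $j$ with geometrically small tails. These operations preserve tightness, so ${\cal K}$ is tight in $Y$. Next, (\ref{split}) is an identity for any sequence $\phi$. Together with Lemma~\ref{identify}, it shows that $\sigma^2{\cal K}\dot y+C(\sigma\dot y)$ lies in the span of $\eta$ and $\eta\sigma y_*$, with coefficients bounded in $\dot y$. Convolution by $\sigma^2=1-\eta$ is invertible on $L^1[0,L]$. So Lemma~\ref{linear}$(ii)$ shows that ${\cal K}$ is compact as a map into $L^1[0,L]$. On functions supported in $[0,L]$ the norms of $Y$ and $L^1$ are equivalent. With tightness, this proves the claim.

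The remaining parts of the derivative have finite rank. It is therefore Fredholm of index zero, and it suffices to show that it is injective. Suppose $(\dot\alpha,\dot\kappa,\dot y)$ is in its kernel, and put $\dot h=\dot\alpha\eta+\sigma\dot y\in L^1$. By (\ref{split}) the corresponding derivative of $Q(h)$ vanishes, that is,
\[
\dot h=J\dot h+\dot\kappa g .
\]
Applying $\LL$ gives $\dot\kappa\,\LL(g)=0$, so $\dot\kappa=0$ by Lemma~\ref{linear}$(iv)$. Then $\dot h=J^j\dot h$ for all $j$, so $\dot h=0$ by Lemma~\ref{linear}$(iii)$. Hence $\dot\alpha=\int\dot h=0$, and $\dot y=0$.

The analytic implicit function theorem now solves $\Psi=0$. The solution is real for real $\lambda$ because it is locally unique and $\Psi$ commutes with complex conjugation. \Cox

\medskip
\noindent Proof of $(i)$: Differentiating $K_0+h=\kappa F$ along the solution at $\lambda=0$ gives
\begin{equation}\label{first}
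\dot h=J\dot h+\kappa'(0)\,g+\kappa_*F_\lambda ,
\end{equation}
where $F_\lambda\in Y$ is the partial derivative of $F$ in $\lambda$ at the base point. By (\ref{pieq}), it comes from the cumulants of three terminals for the kernel $K$.

Such a cumulant vanishes unless the terminals form a fork $\varphi=\{e_1,e_2\}$. In that case, let $X_i$ be the indicator that $e_i\in R(S)$. Then $\mu(S)=\E\prod_{i=1,2}(1+X_i(\delta_{e_i}-1))$, so
\[
\mu^\cc(S)=p(\varphi)\,(\delta_{e_1}-1)(\delta_{e_2}-1).
\]
No path uses both jumps of a fork. So the second difference of the indicator of $0\to t$ with respect to these jumps is $-1$ if $0\not\to t$ and each jump alone gives $0\to t$, and is zero otherwise. Thus $F_\lambda=-\kappa_*B$. In particular $B$ is integrable, and clearly $B(t)>0$ for $t>0$. Applying $\LL$ to (\ref{first}) gives $\kappa'(0)\LL(g)=\kappa_*^2\LL(B)$. Both values of $\LL$ are positive by Lemma~\ref{linear}$(iv)$. \Cox

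\medskip
\noindent Proof of $(ii)$: Let $\lambda>0$ be so small that $\hat y(0)\ne0$ and $\lambda\|F\|_1<1$, and suppose $n\lambda^2=\kappa(\lambda)$. Since $K_0+h=\kappa F$, equation (\ref{pieq}) is (\ref{treeeq}). By (\ref{expformula}), $\pi=(\NN\pi)^n$ on every bounded interval. Lemma~\ref{recursion} then shows that, for almost every $t$, $F(t)$ is the probability that the root of the rooted $n$-ary tree is infected at time $t$.

Let $P(t)=\P(\rho\in\xi(t))$ on $\T$. The tree $\T$ consists of two rooted $n$-ary trees whose roots, one of them $\rho$, are joined by an edge. Splitting a path at its first two crossings of that edge gives
\[
F\le P\le F+\lambda^2F^2P .
\]
The upper bound shows that $\int P<\infty$. This integral is the expected number of recoveries of $\rho$. So almost surely $\rho$ is eventually healthy, and $\lambda\le\lambda_2(n)$.

On the other hand,
\[
\kappa\hat F(z)=\hat K_0(z)+\frac\alpha{1+z}+\sqrt{\frac z{1+z}}\;\hat y(z),
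\]
and $\hat y(0)\ne0$. So $\hat F$ has no finite right derivative at $0$, and $F$ does not decay exponentially. Neither does $P\ge F$, and (\ref{lalley}) gives $\lambda\ge\lambda_2(n)$. \Cox

\medskip
\noindent Remark: The later coefficients are determined in the same way as $c_2$. Differentiating $j$ times in $\lambda$ gives an equation of the form (\ref{first}) for $h^{(j)}(0)$ and $\kappa^{(j)}(0)$, whose last term involves only lower derivatives. Applying $\LL$ yields $\kappa^{(j)}(0)$, and then the Neumann series in $J$ yields $h^{(j)}(0)$.

\end{document}
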